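# Sparse Representation of Wave Propagators on Bounded Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every smooth bounded planar domain with positive boundary curvature we construct a Parseval frame in which the Dirichlet wave propagator is sparse: in each row and column of its matrix, the sorted entries decay faster than any power. No direction is excluded, so the result covers whispering gallery waves and rays with arbitrarily many reflections. In the interior the frame is sparsely equivalent to curvelets. It satisfies the boundary condition, characterizes the Dirichlet Sobolev spaces, and approximates waves with cartoon-like initial data with squared error $N^{-2}(\log N)^3$ at every time. This extends the theorem of Candès and Demanet to domains with a curved boundary. We also prove that no such frame exists on a smooth non-convex domain.

## 1 Introduction

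A representation system is useful for a partial differential equation if it compresses both the solutions and the operator. Wavelets do so for elliptic problems with point singularities [7], and curvelets do so for waves in the whole plane [5]. This paper asks whether any system does so for waves in a bounded domain.

### 1.1 Anisotropic systems and wave propagation

Curvelets [6] and shearlets [15] approximate functions that are $C^2$ away from a $C^2$ curve with squared $N$-term error $N^{-2}(\log N)^3$. This is optimal up to the logarithm [10]. Smith [17] and Candès and Demanet [5] showed that such parabolic systems also almost diagonalize Fourier integral operators. In particular, the rows and columns of the curvelet matrix of a wave propagator are bounded in $\ell^p$ for every $p>0$.

### 1.2 The difficulty at the boundary

Grohs, Kutyniok, Ma, Petersen and Raslan [12] combined interior shearlets with boundary wavelets to obtain frames on bounded domains that approximate cartoons optimally. They identified the boundary as the main obstacle to using anisotropic systems for PDEs, and noted that the results on wave propagators [5, 9] do not address it. They left the Gelfand frame property and the compressibility of operators open.

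For waves the obstacle is geometric. Reflection at a small angle $\theta$ changes the curvature of a wavefront by about $1/\theta$, so a reflected curvelet is no longer close to a curvelet. On a convex boundary there are about $1/\theta$ such reflections in unit time.

The wave packet methods known to us avoid this regime. The Gaussian beam constructions in [1, 2] use transversal rays, and [3] works on time intervals of the length of one reflection. Parametrices that include gliding rays exist [16, 13, 14], but they do not provide a frame in which the propagator is sparse.

### 1.3 Our contribution

Let $A=\sqrt{-\Delta}$ on $\Omega$, with Dirichlet conditions, and let $(\gamma_\mu)$ be the curvelet frame of $L^2(\mathbb R^2)$. Suppose that the indices of a matrix $X$ carry dyadic scales $\lambda_n$. We call $X$ **sparse** if, for all $p,M>0$, the rows and columns of
$$\Big(\max\{\lambda_m/\lambda_n,\lambda_n/\lambda_m\}^M X_{mn}\Big)_{m,n}$$
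are uniformly bounded in $\ell^p$.

A **cartoon-like function** on $\Omega$ is the restriction of $f_1+1_{\mathcal D}f_2$, where $f_1,f_2\in C^2(\mathbb R^2)$ and $\mathcal D$ is a bounded $C^2$ domain whose boundary meets $\partial\Omega$ transversally or not at all. This includes the class used in [12].

**Theorem 1.1.** *Let $\Omega\subset\mathbb R^2$ be a bounded $C^\infty$ domain whose boundary has positive curvature. There is a Parseval frame $(\varphi_n)$ of $L^2(\Omega)$, with $O(\lambda^2)$ elements of each scale $\lambda$, that has the following properties.*

1. *Boundary conditions and Sobolev spaces. Each $\varphi_n$ lies in $C^\infty(\overline\Omega)$ and vanishes on $\partial\Omega$. For all $r\ge0$,*
$$\sum_n\lambda_n^{2r}|\langle f,\varphi_n\rangle|^2\sim\|A^rf\|^2 .$$
2. *Compressibility. For every $r\in\mathbb R$ the matrix $\big(\lambda_n^{-r}\langle A^re^{itA}\varphi_n,\varphi_m\rangle\big)$ is sparse, locally uniformly in $t\in\mathbb R$.*
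3. *Curvelets in the interior. For every $\chi\in C_c^\infty(\Omega)$ the matrix $(\langle\chi\gamma_\mu,\varphi_n\rangle)$ is sparse.*
4. *Sparse approximation. Let $f$ be cartoon-like and let $u=e^{itA}f$ or $u=\cos(tA)f$. If $u_N$ is formed from the $N$ largest frame coefficients of $u$, then, locally uniformly in $t$,*
$$\|u-u_N\|^2\lesssim N^{-2}(\log N)^3\qquad(N\ge2).$$

Convexity cannot be dropped.

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^2$ be a bounded non-convex $C^\infty$ domain. There are $t>0$ and $\chi_\pm\in C_c^\infty(\Omega)$ such that the curvelet matrix of $\chi_+\cos(tA)\chi_-$ is unbounded on $\ell^p$ for every $p<2$. Hence no Parseval frame has properties 2 and 3.*

We build the frame from waves generated by sources on the cylinder $\mathbb R\times\partial\Omega$. For transversal directions the sources are curvelets. Near the tangential directions they are *gliding molecules*, whose shape at angle $\theta$ survives $1/\theta$ reflections. The proof uses the Airy quasimodes of Melrose and Taylor [16] and the Poisson summation over reflections of Ivanovici, Lascar, Lebeau and Planchon [14].

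### 1.4 Consequences and open problems

By property 1, the system is a self-dual Gelfand frame for $(H_0^1,L^2,H^{-1})$. Property 2 covers the wave group, the stiffness matrix of the Laplacian and the Green operator. Thresholding and Schur's test show that, after diagonal scaling, each is approximated within $O(B^{-M})$, for every $M$, by a matrix with $B$ entries per row and column.

The frame elements are not compactly supported, and we make no claim about fast quadrature. Convex domains with points of zero curvature remain open.

### 1.5 Outline

Section 2 collects the results we use, and Section 3 constructs the system. Section 4 proves properties 1 and 2, and Section 5 proves properties 3 and 4. Section 6 treats non-convex domains. The technical proofs for Section 3 are in the appendices.

## 2 Review of curvelets and boundary parametrices

Except in Section 6, $\Omega$ is as in Theorem 1.1, scaled so that $A\ge1$. We write $d(x)$ for the signed distance to $\partial\Omega$, positive inside, $s$ for the arclength of the nearest boundary point, and $\nu$ for the outer normal. Fourier transforms are unitary, and $M$ is an arbitrarily large exponent. When proving sparsity we take $p\le1$. Sparse matrices are closed under products and adjoints, and are bounded on every $\ell^p$ with weights $\lambda_n^r$.

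Most objects are families indexed by a sequence of scales $\lambda\to\infty$, with constants uniform in the family. A family is *negligible* if all its Schwartz seminorms (on $\overline\Omega$, its $C^k$ norms) are $O(\lambda^{-\infty})$. We write $f\equiv g$ if $f-g$ is negligible.

### 2.1 Curvelets

A *curvelet atom* of scale $\lambda$ at $(x,\mathbf e)\in\mathbb R^2\times S^1$ is given by
$$\hat\gamma(\xi)=\lambda^{-3/4}e^{-ix\cdot\xi}\,a\big(\xi\cdot\mathbf e/\lambda,\ \xi\cdot\mathbf e^\perp/\sqrt\lambda\big),$$
with $a$ in a bounded subset of $C_c^\infty((0,\infty)\times\mathbb R)$. Apart from its coarsest scale, the Parseval frame $(\gamma_\mu)$ consists of such atoms. Put
$$\mathfrak d(\mu,\mu')=\max\{\tfrac\lambda{\lambda'},\tfrac{\lambda'}\lambda\}\Big(1+\min\{\lambda,\lambda'\}\big(|\mathbf e-\mathbf e'|^2+|x-x'|^2+|\mathbf e\cdot(x-x')|\big)\Big).$$
Then $\sum_{\mu'}\mathfrak d(\mu,\mu')^{-M}\lesssim1$. By an *FIO* we mean a Fourier integral operator of order zero associated with the graph of a homogeneous canonical map.

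**Theorem 2.1** ([17, 5]). *Let $F$ be an FIO with canonical map $\mathcal K$, and let $\gamma$ be an atom with parameters $\mu$ and bounded position. Then $|\langle F\gamma,\gamma_{\mu'}\rangle|\lesssim\mathfrak d(\mathcal K\mu,\mu')^{-M}$.*

A *curvelet packet at* $z=(x,\mathbf e)$ is a family $\equiv\sum c_\mu\gamma_\mu$ in which $\lambda_\mu\sim\lambda$, $(x_\mu,\mathbf e_\mu)\to z$ uniformly, and $\|c\|_p\lesssim1$ for every $p$. By Theorem 2.1, FIOs map curvelet packets to curvelet packets.

### 2.2 Boundary sources

Let $\Sigma=\mathbb R\times\partial\Omega$, with coordinates $(t,s)$ and dual variables $(\tau,\sigma)$, $\tau>0$. A point $(t,s,\sigma/\tau)$ is *transversal* if $|\sigma|<\tau$ and *glancing* if $|\sigma|=\tau$. The glancing points form the *gliding rays* $\sigma=\pm\tau$, $t\pm s=\text{const}$. Define
$$\mathcal Nf(t,s)=\partial_\nu A^{-1}e^{itA}f(s).$$
The adjoint $\mathcal N^*$ maps Schwartz functions $B$ on $\Sigma$, called *sources*, into $\bigcap_r\operatorname{dom}A^r$. It preserves negligibility.

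Let $w_{\rm ret}$ and $w_{\rm adv}$ be the retarded and advanced solutions of the wave equation with boundary value $B$. Expansion in eigenfunctions and Green's formula give
$$m(A)\mathcal N^*=\mathcal N^*m(D_t),\qquad w_{\rm ret}-w_{\rm adv}=\tfrac i2e^{itA}\mathcal N^*B, \tag{2.1}$$
the latter when $B$ has only positive time frequencies.

At transversal points, the trace of a free wave on $\Sigma$ is an elliptic FIO. The classical reflection parametrix [18, Ch. IX] and Theorem 2.1 therefore give the following.

**Proposition 2.2.** *Let $B$ be a curvelet packet at a transversal point, and let $(z_j)$ be the billiard orbit of that point, which is finite on bounded time intervals.*

- *(a) There are curvelet packets $B_j$ at $z_j$ with $\mathcal N^*B_j\equiv\mathcal N^*B$.*
- *(b) On bounded time intervals, $\mathcal N\mathcal N^*B$ is a sum of curvelet packets at the $z_j$.*
- *(c) $\mathcal N^*B\equiv(FB)|_\Omega$, where $F$ is a finite sum of FIOs from $\Sigma$ to $\mathbb R^2$. One $F$ serves for any given compact set of transversal points.*

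We also need the transport equation for semiclassical measures.

**Theorem 2.3** ([11], in the form for waves given in [4]). *Let $\|f_\lambda\|=1$, with spectrum in $[\lambda/2,2\lambda]$. Then $\mathcal Nf_\lambda$ is bounded in $L^2_{\rm loc}$. Along a subsequence, $e^{itA}f_\lambda$ and $\mathcal Nf_\lambda$ have semiclassical measures $\mathfrak m$ and $\mathfrak n$. View $\mathfrak m$ as a measure in time, position and unit velocity $\mathbf e$; its time marginal is $dt$. For $a\in C_c^\infty$,*
$$\int(\partial_t+\mathbf e\cdot\nabla_x)a\,d\mathfrak m+\int_{|\sigma|\le\tau}\frac{a(t,s,\mathbf e_{\rm out})-a(t,s,\mathbf e_{\rm in})}{4\sqrt{1-\sigma^2/\tau^2}}\,d\mathfrak n=0 .$$
*Here $\mathbf e_{\rm in}$ and $\mathbf e_{\rm out}$ are the velocities before and after reflection, and the quotient is extended continuously to glancing points.*

By Lemma A.1 below, $\mathcal Nf_\lambda$ is negligible microlocally in $|\sigma|>\tau$.

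### 2.3 Airy quasimodes

Let $-\omega_k$, $k\ge1$, be the zeros of $\operatorname{Ai}$. The classical modulus and phase representation is
$$\operatorname{Ai}(-\omega)=Z(\omega)\sin\tfrac{L(\omega)}2,\qquad L'=\frac2{\pi Z^2},\qquad L(\omega_k)=2\pi k .$$
Both functions are smooth and $Z>0$. As $\omega\to\infty$, $Z$ is an elliptic symbol of order $-1/4$, and $L-\frac43\omega^{3/2}-\frac\pi2$ is a symbol of order $-3/2$.

The next result is [14, Theorem 2.1], due to Melrose and Taylor [16], written with the parameters $\tau$ and $\rho=\omega\tau^{-2/3}$.

**Theorem 2.4.** *Fix $x_0\in\partial\Omega$ and an orientation of $\partial\Omega$. Near $(x,\rho)=(x_0,0)$ there are smooth real functions $\psi,\zeta$ and classical symbols $p_0,p_1$ of order zero in $\tau$ such that*
$$G(x;\tau,\rho)=e^{i\tau\psi}\big(p_0\operatorname{Ai}(-\tau^{2/3}\zeta)+i\tau^{-1/3}p_1\operatorname{Ai}'(-\tau^{2/3}\zeta)\big)$$
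*satisfies $(\Delta+\tau^2)G=O(\tau^{-\infty})$ in $C^\infty$ up to the boundary. Moreover:*

- *$p_0$ is elliptic, and $p_1=0$ on $\partial\Omega$;*
- *$\zeta=\rho-d(x)\zeta_1(x,\rho)$ with $\zeta_1>0$, and $\partial_s\psi>0$;*
- *$|\nabla\psi|^2+\zeta|\nabla\zeta|^2=1$ and $\nabla\psi\cdot\nabla\zeta=0$ where $\zeta\ge0$.*

We measure $s$ from $x_0$ and normalize $\psi(x_0,\rho)=0$. On the boundary, the eikonal equations then give
$$\psi(s,0)=s,\qquad\partial_s\partial_\rho\psi<0 .$$
We multiply $p_0,p_1$ by a cutoff of small support that equals $1$ near $(x_0,0)$, and call these data a *chart*. The Airy integral gives
$$G=\frac{\tau^{1/3}}{2\pi}\int e^{i\tau(\psi+u^3/3-u\zeta)}(p_0-up_1)\,du. \tag{2.2}$$

## 3 Domain-adapted wave packet systems

### 3.1 Waves generated near a gliding ray

Fix a chart. Consider a plane with coordinates $(T,Y)$ and dual variables $(\tau,\eta)$, and put $\rho=\eta/\tau$ and $\omega=\eta\tau^{-1/3}$. For a symbol $q$ of order zero supported in the chart, let
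$$J_qb(t,s)=\frac1{2\pi}\iint e^{i\tau(t+\psi(s,\rho))}q(s,\rho,\tau)\,\hat b(\tau,\eta)\,d\tau\,d\eta,\qquad J=J_{p_0}.$$
These are FIOs that commute with time translations. Their canonical map sends $\rho>0$ to transversal points and $\rho=0$ to glancing points.

The quasimode $G$ vanishes on $\partial\Omega$ when $(\tau,\eta)$ lies on one of the curves $\eta=\eta_k(\tau):=\omega_k\tau^{1/3}$. We call their union the *comb*, put $\rho_k=\eta_k/\tau$, and define
$$Rb(k,\tau)=\hat b(\tau,\eta_k(\tau)),$$
regarded as an element of $L^2(\mathbb N\times\mathbb R_+)$. Set
$$V(t)c=2\pi\sum_k(-1)^k\int e^{it\tau}\tau^{1/3}Z(\omega_k)\,G(\cdot\,;\tau,\rho_k(\tau))\,c(k,\tau)\,d\tau .$$

Choose $\varepsilon_1$ small depending on the chart, and then $\varepsilon\ll\varepsilon_1$. A family $b$ is *admissible* if it is polynomially bounded in $L^2$ and negligible outside $|T|,|Y|\le10\varepsilon$, and $\hat b$ is negligible outside $\tau\sim\lambda$, $|\rho|\le100\varepsilon^2$. The wave generated by $Jb$ then depends only on $Rb$.

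**Proposition 3.1.** *There is an operator $K=J_q$ such that, for admissible $b$ and $|t|\le\varepsilon_1$,*
$$e^{itA}\mathcal N^*Jb\equiv V(t)Rb,\qquad\mathcal N\mathcal N^*Jb\equiv KR^*Rb .$$

The proof is in Appendix A.

### 3.2 Gliding molecules

For $\lambda^{-1/3}\lesssim\theta\lesssim1$ put
$$Q=\max\{1,\theta^2\sqrt\lambda\},\qquad H=Q\sqrt\lambda/\theta .$$

**Definition 3.2.** A *molecule* of angle $\theta$ centred at $(T,Y)$ is a function $b$ with
$$\hat b=(HQ)^{-1/2}e^{-i(T\tau+Y\eta)}a(u,v),\qquad u=\frac{\tau-\tau_0}H,\quad v=\frac{\sqrt\lambda}\theta(\rho-\theta^2).$$
Here $(T,Y)$ is bounded, $\tau_0\sim\lambda$, and $a$ is bounded in the Schwartz space and supported where $|u|\lesssim1$, $\tau\sim\lambda$ and $|\rho-\theta^2|\le\theta^2/2$.

A *gliding packet at* $(T,Y)$ is, up to a negligible term, a family of molecules with $\theta\to0$ and centres tending to $(T,Y)$. On $\Sigma$ we use this definition in the coordinates $(t+s,-s)$, for either orientation of $s$. Such a packet is located at a glancing point.

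Since $\theta\sqrt\lambda\gtrsim\lambda^{1/6}$, imposing the support condition in $\rho$ changes a Schwartz profile only negligibly. For $\theta\sim1$, curvelet atoms are molecules, and molecules are rapidly convergent sums of atoms.

**Lemma 3.3.**

- *(a) Let $b$ be a molecule centred at $(T,Y)$, and let $N\in\mathbb R$ with $|N|\lesssim1/\theta$. Then $e^{iNL(\omega)}\hat b$ defines a molecule centred at $(T+O(N\theta^3),\,Y-N\ell)$, where $\ell=\partial_\eta[L(\omega)](\tau_0,\tau_0\theta^2)\sim\theta$.*
- *(b) $J_q$ and $J_q^*$ map gliding packets to gliding packets, moving their locations by the canonical map.*

We now tile the comb by molecules, using windowed Fourier series as in [8]. Fix a real $h\in C_c^\infty(-1,1)$ with $\sum_mh(\cdot-m)^2=1$. For a pair of integers $C=(m,j)$, called a *cell*, put $\theta=m/\sqrt\lambda$, $\tau_C=jH$ and
$$h_C=h\big(\sqrt{\lambda\rho}-m\big)\,h(\tau/H-j).$$
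We use the cells that meet the comb and have $\tau_C\sim\lambda$ and $\theta$ small. They satisfy $\theta\gtrsim\lambda^{-1/3}$.

For fixed $\tau$, the support of $h_C$ meets at most $Q'=\lceil C_0Q\rceil$ consecutive curves of the comb, with $C_0$ a constant. For $n=(C,\alpha,t)$ with $\alpha\in\frac{2\pi}{Q'}\mathbb Z\cap[0,2\pi)$ and $t\in\frac\pi H\mathbb Z$, define
$$\hat b_n=(2HQ')^{-1/2}h_C\,e^{-i(\alpha L(\omega)/2\pi+t\tau)},\qquad e_n=Rb_n=(2HQ')^{-1/2}h_C\,e^{-i(\alpha k+t\tau)} .$$
In the variables $(k,\tau)$, each cell injects into $(\mathbb Z/Q'\mathbb Z)\times(\mathbb R/2H\mathbb Z)$. Since $\sum h_C^2=1$, the $e_n$ form a Parseval frame for the functions supported in the region they cover. By Lemma 3.3(a), $b_n$ is a molecule.

**Lemma 3.4.** *If $b$ is a molecule, then $\sum_n|\langle Rb,e_n\rangle|^p\lesssim1$ for every $p>0$.*

Both lemmas are proved in Appendix B.

Let $\Lambda_\lambda$ be the set of $n$ with $\theta\le2\varepsilon$, $|t|\le4\varepsilon$ and $\lambda/3\le\tau_C\le3\lambda$. The corresponding $b_n$ are admissible. The number of cells of angle $\sim\theta$ is
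$$O(\sqrt\lambda)\ \text{ if }\theta\ge\lambda^{-1/4},\qquad O(\lambda^{3/2}\theta^4)\ \text{ if }\theta\le\lambda^{-1/4}. \tag{3.1}$$
In the first case there are $O(\theta\sqrt\lambda)$ values of $m$ and $O(1/\theta)$ values of $j$. In the second, each of $O(\lambda\theta^3)$ curves crosses $O(\theta\sqrt\lambda)$ cells. Each cell contributes $O(HQ)$ indices, which gives $O(\lambda^2\theta^3)$ indices in both cases. Hence $\#\Lambda_\lambda\lesssim\lambda^2$.

### 3.3 Definition of the system

A ray meets the boundary many times, so the sources need weights that count each ray once.

**Lemma 3.5.** *For every $\varepsilon_0>0$ there is a smooth, compactly supported function $\Xi(t,s,\sigma/\tau)\ge0$ on $\{|\sigma|\le\tau\}$ that vanishes near the glancing points with $|t|\ge\varepsilon_0$ and satisfies $\int\Xi\,d\mathfrak n=1$ for every $\mathfrak n$ in Theorem 2.3.*

*Proof.* Let $\mathfrak t(t,x,\mathbf e)$ be the time at which the free ray through $(t,x)$ with velocity $\mathbf e$ passes the midpoint of its chord in $\overline\Omega$. This function is smooth, also at tangent rays. Indeed, by the Malgrange preparation theorem, the ends of the chord are there the roots of a monic quadratic with smooth coefficients.

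Let $w$ be smooth and nondecreasing from $0$ to $1$, with $w'$ supported in $(-\varepsilon_0,\varepsilon_0)$. Apply Theorem 2.3 to $a=w(\mathfrak t)-w(t)$. Since $\mathfrak t$ is constant along free rays, the first integral equals $-1$. We may therefore take
$$\Xi=\frac{w(\mathfrak t_{\rm out})-w(\mathfrak t_{\rm in})}{4\sqrt{1-\sigma^2/\tau^2}} .$$
This is nonnegative because $\mathfrak t_{\rm out}\ge\mathfrak t_{\rm in}$. It is smooth because the numerator is odd in the square root. The support property holds because $\mathfrak t=t$ at glancing points. ∎

Each chart has a *box* $\{|T|,|Y|<\varepsilon,\ |\rho|<\varepsilon^2\}$. Choose finitely many charts such that the images of their boxes cover the glancing points with $t=0$. For small $\varepsilon_0$, a partition of unity splits $\Xi$ into finitely many smooth pieces $\Xi_i\ge0$ of two kinds.

*Transversal pieces.* Here $\Xi_i$ is supported in a set of transversal points over a short arc. Let $\chi_i$ be a cutoff on $\Sigma$, supported in a coordinate patch and equal to $1$ near the projection of $\operatorname{supp}\Xi_i$. The sources are $B_n=\chi_i\gamma_\mu$, where $\lambda_\mu\sim\lambda$ and $(x_\mu,\mathbf e_\mu)\in\operatorname{supp}\Xi_i$. The weights are $\varpi_n=\Xi_i(x_\mu,\mathbf e_\mu)$.

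*Gliding pieces.* Here $\Xi_i$ is supported in the image of a box. Choose a real $a(T,Y,\rho)\in C_c^\infty$, supported in the box, such that the principal symbol of $J\operatorname{Op}(a)J^*$ equals $\Xi_i$ on $|\sigma|\le\tau$. Then $a\ge0$ for $\rho\ge0$. The sources are $B_n=Jb_n$, $n\in\Lambda_\lambda$, and the weights are
$$\varpi_n=\frac\theta\pi\sum_{N\in\mathbb Z}a\big(t-\tfrac13\theta^2Y_N,\,Y_N,\,\theta^2\big),\qquad Y_N=\frac\theta\pi(\alpha+2\pi N). \tag{3.2}$$

All weights are nonnegative and bounded. Let $I_\lambda$ index the $O(\lambda^2)$ sources of scale $\lambda$.

**Definition 3.6.** Fix a real $\beta\in C_c^\infty(\frac12,2)$ with $\sum_{\lambda\ge1}\beta(\tau/\lambda)^2=1$ for $\tau\ge1$, the sum running over dyadic $\lambda$. Fix also a scale $\lambda_0$. The *boundary wave packet system* consists of the functions
$$g_n=\varpi_n^{1/2}\,\beta(A/\lambda)\,\mathcal N^*B_n\qquad(n\in I_\lambda,\ \lambda>\lambda_0).$$
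For $\lambda\le\lambda_0$ we use instead the nonzero images under $\beta(A/\lambda)$ of an orthonormal eigenbasis.

## 4 Compressibility and frame property

### 4.1 Sparsity of the Gramian

**Proposition 4.1.** *Let $m\in C_c^\infty(0,\infty)$ and $p>0$. Uniformly for bounded $t$, for $\lambda'\sim\lambda$ and for $n'\in I_{\lambda'}$,*
$$\sum_{n\in I_\lambda}\big|\langle m(A/\lambda)e^{itA}\mathcal N^*B_{n'},\mathcal N^*B_n\rangle\big|^p\lesssim1 .$$

*Proof.* It suffices to show that every sequence of parameters with $\lambda\to\infty$ has a subsequence along which the sum is bounded. We may thus assume that $t$, the location of $B_{n'}$ and its angle converge. Then $B_{n'}$ is a curvelet packet at a transversal point or, by Lemma 3.3(b), a gliding packet. The same holds for $B=m(D_t/\lambda)e^{itD_t}B_{n'}$. By (2.1), we must bound $\sum_n|\langle\mathcal N^*B,\mathcal N^*B_n\rangle|^p$. Negligible errors are harmless because $\#I_\lambda\lesssim\lambda^2$.

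*Step 1: moving a gliding packet.* Let $B$ be a gliding packet. We claim that at every point of its gliding ray there is a gliding packet $B'$ with $\mathcal N^*B'\equiv\mathcal N^*B$.

Since the ray is connected, it suffices to move between two points in the image of a single box. Here we allow every chart and its time translates. The operator $J$ has a microlocal inverse of the form $J_q^*$, so $B\equiv Jb$ for a gliding packet $b$.

For an integer $N$, put $\hat b'=e^{iNL}\hat b$. Then $Rb'=Rb$, so Proposition 3.1 gives $\mathcal N^*Jb'\equiv\mathcal N^*Jb$ as long as $b'$ stays in the box. Since $\theta\to0$, Lemma 3.3(a) lets us reach any limiting value of $Y$ in the box with $|N|\lesssim1/\theta$. The limit of $T$ is unchanged. This proves the claim, with $B'=Jb'$.

*Step 2: transversal pieces.* If $B$ is a curvelet packet, the bound follows from Proposition 2.2(b). If $B$ is a gliding packet, the same statement applied to $B_n$ shows that $\langle B,\mathcal N\mathcal N^*B_n\rangle$ is negligible. By compactness this is uniform in $n$.

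*Step 3: gliding pieces.* Fix a chart. Its sources $Jb_n$ are negligible for $|t|\ge\varepsilon_1/4$. If $B$ is transversal and its orbit has no point with $|t|\le\varepsilon_1/2$, all terms are negligible by Proposition 2.2(b).

In every other case, Step 1 or Proposition 2.2(a) replaces $B$ by a packet $B'$ located in $|t|\le\varepsilon_1/2$. Proposition 3.1 then gives
$$\langle\mathcal N^*B',\mathcal N^*Jb_n\rangle\equiv\langle B',KR^*e_n\rangle=\langle RK^*B',e_n\rangle .$$
Now $K^*B'$ is negligible, a gliding packet, or a curvelet packet in a direction $\rho>0$. In each case it is, up to a negligible term, a sum of molecules with coefficients bounded in $\ell^p$. Lemma 3.4 finishes the proof. ∎

Taking adjoints gives the same bound for rows. Since $g_n$ has spectrum in $[\lambda_n/2,2\lambda_n]$, it follows that
$$\big(\lambda_n^{-r}\langle A^re^{itA}g_n,g_m\rangle\big)\ \text{ is sparse, locally uniformly in }t. \tag{4.1}$$
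By Schur's test, the families $(\mathcal N^*B_n)_{n\in I_\lambda}$ are Bessel sequences with a common bound.

### 4.2 Asymptotic tightness

**Proposition 4.2.** *As $\lambda\to\infty$, uniformly for $\|f\|=1$ with spectrum in $[\lambda/2,2\lambda]$,*
$$\sum_{n\in I_\lambda}\varpi_n|\langle f,\mathcal N^*B_n\rangle|^2=1+o(1).$$

*Proof.* By Lemma 3.5 and passage to subsequences, it suffices to show that the $i$-th piece contributes $\langle\operatorname{Op}(\Xi_i)\mathcal Nf,\mathcal Nf\rangle+o(1)$.

For a transversal piece, Taylor expansion of the symbol shows that $\operatorname{Op}(\Xi_i)\gamma_\mu-\Xi_i(x_\mu,\mathbf e_\mu)\gamma_\mu$ is $\lambda^{-1/2}$ times a curvelet molecule in the sense of [5]. These errors have Bessel bound $o(1)$, and the claim follows.

For a gliding piece, put
$$F=J^*\mathcal Nf,\qquad c=\sum_{n\in\Lambda_\lambda}\langle f,\mathcal N^*B_n\rangle e_n,\qquad P=R\operatorname{Op}(a)R^* .$$
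The Bessel bound gives $\|c\|\lesssim1$. By (2.1), only cells meeting $\lambda/2\le\tau\le2\lambda$ contribute to $c$.

*Step 1: reduction to the comb.* If $c'\equiv\sum_{n\in\Lambda_\lambda}\langle c',e_n\rangle e_n$, then Proposition 3.1 gives
$$\langle f,V(0)c'\rangle\equiv\langle c,c'\rangle. \tag{4.2}$$
This applies to $c'=Rb$ for $b=\operatorname{Op}(a)F$ and for $b=\operatorname{Op}(a)^*R^*c$. Indeed, these $b$ are microlocalized in the box. For fixed $k$, the function $Rb(k,\cdot)$ therefore oscillates with frequencies $|T+\rho Y/3|<2\varepsilon$, and integration by parts in $\tau$ removes all $e_n$ with $|t|>4\varepsilon$.

The same argument gives $\langle f,\mathcal N^*B_n\rangle\equiv\langle c,e_n\rangle$ whenever $\varpi_n\ne0$, because then $|t|<2\varepsilon$ and $\theta\le\varepsilon$. Applying Proposition 3.1 and (4.2) twice, we obtain
$$\langle\operatorname{Op}(a)F,F\rangle\equiv\langle R\operatorname{Op}(a)F,c\rangle=\langle F,\operatorname{Op}(a)^*R^*c\rangle\equiv\langle Pc,c\rangle .$$
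It remains to show that $\langle Pc,c\rangle=\sum_n\varpi_n|\langle c,e_n\rangle|^2+o(1)$.

*Step 2: computation of $P$.* Let $\tilde a(u,v;\rho)=(2\pi)^{-2}\iint a\,e^{-i(uT+vY)}\,dT\,dY$. With the right quantization,
$$Pc(k,\tau)=\sum_{l\in\mathbb Z}\int\tilde a\big(u,\ \eta_k(\tau)-\eta_{k-l}(\tau-u);\ \rho_k(\tau)\big)\,c(k-l,\tau-u)\,du .$$
At angle $\theta$ the curves of the comb are about $\pi/\theta$ apart. Hence the coefficient is $O((1+|l|+|u|)^{-M})$.

Fix $(l,u)$. On a cell of angle $\theta$, the coefficient equals $\tilde a(u,\pi l/\theta+u\theta^2/3;\theta^2)+o(1)$, uniformly in the cell. If $l\neq0$ and $\theta\le\theta_1$, both expressions are $O(\theta_1)+o(1)$. If $l=0$, or if $\theta\ge\theta_1>0$, the shift by $(l,u)$ multiplies $e_n$ by $e^{i(l\alpha+ut)}$ and changes its window by $o(1)$ in the supremum norm.

A uniformly small change of the windows produces a system with small Bessel bound, by Parseval's identity on each cell. Let $\lambda\to\infty$ and then $\theta_1\to0$, and use dominated convergence in $(l,u)$. Up to a system with Bessel bound $o(1)$, we find
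$$Pe_n=\Big(\sum_l\int\tilde a\big(u,\tfrac{\pi l}\theta+\tfrac{u\theta^2}3;\theta^2\big)e^{i(l\alpha+ut)}\,du\Big)e_n .$$
By Poisson summation the bracket is (3.2). Expanding $c$ in the Parseval frame $(e_n)$ completes the proof. ∎

### 4.3 Passage to a Parseval frame

Let $\Gamma$ be the synthesis operator of $(g_n)$ and let $S=\Gamma\Gamma^*$. By Proposition 4.2 we can fix $\lambda_0$ so that $\|I-S\|\le1/16$. Define
$$\varphi_n=S^{-1/2}g_n .$$
This is a Parseval frame.

Put $E=\Gamma^*(I-S)\Gamma$ and $\Upsilon(z)=\big(\frac12(1+\sqrt{1-4z})\big)^{-1/2}$. Both $\Upsilon$ and $1/\Upsilon$ are analytic for $|z|<1/4$, and $\Upsilon(x-x^2)=x^{-1/2}$ on the spectrum of $S$. Since $\|E\|\le1/8$ and $\Gamma E=(S-S^2)\Gamma$,
$$S^{-1/2}\Gamma=\Gamma\,\Upsilon(E). \tag{4.3}$$

**Lemma 4.3.** *The matrices $\Upsilon(E)$ and $\Upsilon(E)^{-1}$ are sparse.*

*Proof.* Fix $p\le1$ and $M$, and let $\|\cdot\|_*$ be the submultiplicative $p$-norm in the definition of sparsity. The matrix $E$ is sparse by (4.1), and it couples only comparable scales. By Proposition 4.2 its entries tend to zero as the scale grows.

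Using the $\ell^{p/2}$ bound, we can therefore write $E=E_1+E_2$, where $E_1$ is a finite matrix and $\|E_2\|_*\le1/8$. Sorting products by the first and last occurrence of $E_1$ gives
$$E^r=E_2^r+\sum_{a+c=r-1}E_2^aE_1E_2^c+\sum_{a+b+c=r-2}E_2^a(E_1E^bE_1)E_2^c .$$
The matrices $E_1E^bE_1$ lie in a fixed finite-dimensional space, so $\|E_1E^bE_1\|_*\lesssim\|E\|^b\le8^{-b}$. Thus $\|E^r\|_*^p\lesssim r^28^{-rp}$, and both power series converge in $\|\cdot\|_*$. ∎

*Proof of properties 1 and 2.* Property 2 follows from (4.1), (4.3) and Lemma 4.3. By the choice of $\lambda_0$,
$$\sum_n\lambda_n^{2r}|\langle f,g_n\rangle|^2\sim\sum_\lambda\lambda^{2r}\|\beta(A/\lambda)f\|^2\sim\|A^rf\|^2 .$$
Lemma 4.3 transfers this equivalence to $(\varphi_n)$. It also shows that $\varphi_n\in\operatorname{dom}A^r$ for all $r$, so $\varphi_n$ is smooth and vanishes on $\partial\Omega$. ∎

## 5 Approximation properties

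### 5.1 Comparison with curvelets

**Proposition 5.1.** *For $n\in I_\lambda$ there are functions $\tilde g_n$ on $\mathbb R^2$, negligible outside the frequencies $|\xi|\sim\lambda$, with $\tilde g_n\equiv g_n$ on $\Omega$ and the following property. For every atom $\gamma$ of scale $\sim\lambda$ at $(x,\mathbf e)$ with $x\in\overline\Omega$, and every $p\le1$,*
$$\sum_{n\in I_\lambda}|\langle\gamma,\tilde g_n\rangle|^p\lesssim\big(\lambda^{-1/2}+d(x)\big)^{p/2-1}. \tag{5.1}$$
*The sum is $O(1)$ if $x\in\partial\Omega$ and $\mathbf e$ is within angle $\pi/4$ of $\pm\nu(x)$.*

*Proof.* For transversal pieces, Proposition 2.2(c) and Theorem 2.1 give the bound $O(1)$.

For a chart, cut off the integral (2.2) to $|u|\lesssim\varepsilon$. On $\overline\Omega$ this is a negligible change for the values of $\rho$ in use. With the modified $G$, define
$$WF=\iint\tau^{1/6}G\,\hat F\,d\tau\,d\eta .$$
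The critical set of the phase is $\zeta=u^2$. It is parametrized by $(x,\tau,u)$, and on it $\xi=\tau(\nabla\psi-u\nabla\zeta)$. At $(x_0,0)$ the vectors $\nabla\psi$ and $\nabla\zeta$ are nonzero, and are tangent and normal respectively. Hence $(x,\xi)$ are coordinates on the critical set, and $W$ is an FIO. On its canonical relation, $\xi$ is nearly tangent and $\rho=u^2+d\,\zeta_1\gtrsim d(x)$ for $x\in\overline\Omega$.

The formula for $V(0)$ defines $\tilde g_n$ on all of $\mathbb R^2$. Up to a bounded factor,
$$\langle\gamma,\tilde g_n\rangle=\big\langle\beta(\tau/\lambda)\,e^{iL/2}\tau^{1/6}Z\cdot RW^*\gamma,\ e_n\big\rangle .$$
This is negligible when $x\in\partial\Omega$ and $\mathbf e$ is within $\pi/4$ of $\pm\nu$.

In general, first replace $W^*\gamma$ by a single curvelet with direction $\rho'$, and put $\theta_*^2=\lambda^{-1/2}+|\rho'|$. On a cell of angle $\theta$ we have $\tau^{1/6}Z\sim\theta^{-1/2}$. There the function paired with $e_n$ is $\theta^{-1/2}\lambda^{-3/4}(HQ)^{1/2}$ times a molecule.

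- For $\theta\ge\lambda^{-1/4}$ this factor is $\theta$. The curvelet meets $O(\theta_*^{-2})$ such cells, all with $\theta\sim\theta_*$.
- For $\theta\le\lambda^{-1/4}$ the factor is $(\theta\sqrt\lambda)^{-1}$. These cells occur only if $\theta_*\sim\lambda^{-1/4}$. By (3.1), the $p$-th powers of their factors sum to $O(\lambda^{1/2-p/4})$.

By Lemma 3.4, the curvelet contributes $O(\theta_*^{p-2})$.

Now expand $W^*\gamma$ by Theorem 2.1, and let $\rho$ be the direction corresponding to $(x,\mathbf e)$. The decay of the coefficients absorbs the last factor in
$$\theta_*^{-2}\le(\lambda^{-1/2}+|\rho|)^{-1}\big(1+\sqrt\lambda\,|\rho-\rho'|\big).$$
Since $\rho\gtrsim d(x)$, this proves (5.1). ∎

*Proof of property 3.* By Lemma 4.3 we may use $g_n$ in place of $\varphi_n$. Entries with incomparable scales decay rapidly in the larger scale and in $|x_\mu|$, by the frequency localization of $\tilde g_n$.

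For fixed $\mu$, expand $\chi\gamma_\mu$ in curvelets near $\operatorname{supp}\chi$ and apply (5.1). For fixed $n$, pass to subsequences as in Proposition 4.1. If the source is transversal in the limit, apply Proposition 2.2(c). If its angle tends to zero, then $\zeta\le-c<0$ on $\operatorname{supp}\chi$ in the formula for $V(0)e_n$. Thus $\chi g_n\equiv0$ by the decay of $\operatorname{Ai}$. ∎

### 5.2 Cartoon-like functions

As in [6], we cut the edges into pieces of parabolic size. The additional task is to absorb the weight in (5.1).

**Proposition 5.2.** *If $f$ is cartoon-like, then $\|\beta(A/\lambda)f\|\lesssim\lambda^{-1/2}$. Moreover, uniformly in $\lambda$ and $\epsilon>0$,*
$$\#\{n:\lambda_n=\lambda,\ |\langle f,g_n\rangle|>\epsilon\}\lesssim\epsilon^{-2/3}.$$

*Proof.* It suffices to treat $f=1_{\mathcal D}F$ with $F\in C^2$, and scales $\lambda>\lambda_0$. Write $\mathcal D=\{\Phi>0\}$ with a $C^2$ defining function $\Phi$. We call the points of $\partial\mathcal D\cap\partial\Omega$ *corners*.

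*Step 1: decomposition.* Using an even mollifier, let $F_l$ be $F$ mollified at length $l$, and let $\Phi_\delta$ be $\Phi$ mollified at length $\sqrt\delta$. Choose a smooth $\Theta$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, with $\int_0^\infty(1-\Theta)=0$. For small $\delta\in4^{-\mathbb N}$ put
$$f^\delta=\Theta(d/\delta)\,\Theta(\Phi_\delta/\delta)\,F_\delta\in C_c^\infty(\Omega).$$
Then $f^\delta\to f$ in $L^2$. The difference $f^\delta-f^{4\delta}$ has norm $O(\delta^{1/2})$, and its Laplacian has norm $O(\delta^{-3/2})$. Summing over $\delta$ proves the first assertion.

The difference is the sum of three terms:
$$\begin{aligned}
&\Theta(d/\delta)\,\Theta(\Phi_\delta/\delta)\,(F_\delta-F_{4\delta}),\\
&\big[\Theta(d/\delta)-\Theta(d/4\delta)\big]\,\Theta(\Phi_\delta/\delta)\,F_{4\delta},\\
&\Theta(d/4\delta)\,\big[\Theta(\Phi_\delta/\delta)-\Theta(\Phi_{4\delta}/4\delta)\big]\,F_{4\delta}.
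\end{aligned}$$
The derivatives of order $j$ of the first term are $O(\delta^{2-j})$. Its image under $\beta(A/\lambda)$ thus has norm $O(\delta^2\min\{1,(\lambda\delta)^{-4}\})$, and these norms sum to $O(\lambda^{-2})$. Since $\#I_\lambda\lesssim\lambda^2$, Hölder's inequality bounds the resulting coefficients in $\ell^{2/3}$. The same holds for the initial term of the telescoping sum.

*Step 2: bumps.* For $\delta\le l\le\sqrt\delta$, a $(\delta,l)$-*bump* is a function supported in a rectangle with sides $O(\delta)$ and $O(l)$ that has bounded derivatives of all orders after rescaling by $\delta$ and $l$.

The second and third terms are supported within $O(\delta)$ of $\partial\Omega$ and of $\partial\mathcal D\cap\overline\Omega$. Cut these curves smoothly into arcs whose dyadic length $l$ is comparable to the distance to the corners, truncated to $[\delta,\sqrt\delta]$. By transversality, the factor belonging to the other curve is constant on each piece, except within $O(\delta)$ of a corner.

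On each piece write $F_{4\delta}$ as $F_l$ plus dyadic differences $F_r-F_{2r}$ with $\delta\lesssim r\lesssim l$. Such a difference has size $r^2$ and is smooth at length $r$, and we cut it further into arcs of length $r$. Recall that $|\Phi_\delta-\Phi|\lesssim\delta$ and $|\partial^j\Phi_\delta|\lesssim\delta^{1-j/2}$ for $j\ge2$. We obtain bumps with centres in $\overline\Omega$, of two kinds:

- *Main bumps.* These are $(\delta,\sqrt\delta)$-bumps, spaced about $\sqrt\delta$ apart along the two curves, at distance $\gtrsim\sqrt\delta$ from the corners.
- *Minor bumps.* For each dyadic $l\in[\delta,\sqrt\delta]$ there are $O(1)$ bumps of type $(\delta,l)$, and $O(1/l)$ further ones multiplied by $l^2$.

Split the part $|\xi|\sim\lambda$ of a bump into $O(\sqrt\lambda)$ sectors. If $\mathbf e_0$ is the short direction of the bump, the sector with direction $\mathbf e$ is $c_{\mathbf e}$ times an atom at its centre, where
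$$|c_{\mathbf e}|\lesssim\delta l\lambda^{3/4}\big(1+\lambda\delta+\lambda l\,|\sin\angle(\mathbf e,\mathbf e_0)|\big)^{-M}.$$
Consequently
$$\sum_{\mathbf e}|c_{\mathbf e}|^p\lesssim(\delta l\lambda^{3/4})^p\,(l\sqrt\lambda)^{-1}(1+\lambda\delta)^{-M}. \tag{5.2}$$
The sum of all bumps lies in $L^2(\Omega)$, so we may test it against $\tilde g_n$ in place of $g_n$.

*Step 3: minor bumps.* For $p=2/3$, the weight in (5.1) is at most $\lambda^{1/3}$. By (5.2), the minor bumps contribute at most a constant times
$$\sum_\delta\sum_l\lambda^{1/3}\delta^{2/3}l^{-1/3}(1+\lambda\delta)^{-M}\lesssim\sum_\delta(\lambda\delta)^{1/3}(1+\lambda\delta)^{-M}\lesssim1$$
to the sum of the $2/3$-th powers of the coefficients.

*Step 4: main bumps on $\partial\Omega$, directions far from the normal.* The function $\Theta-\Theta(\cdot/4)$ has mean zero. Hence such a bump equals $\delta\operatorname{div}\mathbf b+\sqrt\delta\,b$ with $(\delta,\sqrt\delta)$-bumps $\mathbf b$ and $b$. For directions at angle at least $\pi/4$ from $\pm\nu$, it follows that $|c_{\mathbf e}|\lesssim\delta^2\lambda^{3/4}(1+\lambda\sqrt\delta)^{-M}$. For $p=2/3$, their total contribution is at most a constant times
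$$\sum_\delta\delta^{5/6}\lambda^{4/3}(1+\lambda\sqrt\delta)^{-M}\lesssim1 .$$

*Step 5: the remaining terms.* For the other directions on $\partial\Omega$, the weight is $O(1)$. On $\partial\mathcal D$, transversality gives $\sum d(x)^{p/2-1}\lesssim\delta^{-1/2}$, summed over the centres of the main bumps. By (5.2), the remaining coefficient sequence $c^\delta$ of level $\delta$ satisfies
$$\|c^\delta\|_p^p\lesssim(\delta\sqrt\lambda)^{3p/2-1}.$$
Use $p=1/2$ when $\delta\sqrt\lambda\ge\epsilon^{2/3}$ and $p=1$ otherwise. The number of entries of $\sum_\delta c^\delta$ that exceed $\epsilon$ is then $O(\epsilon^{-1/2}\epsilon^{-1/6}+\epsilon^{-1}\epsilon^{1/3})=O(\epsilon^{-2/3})$. ∎

*Proof of property 4.* By Proposition 5.2, only $O(\log(2+1/\epsilon))$ scales contain coefficients above $\epsilon$. Thus $c_n=\langle f,g_n\rangle$ satisfies
$$\#\{n:|c_n|>\epsilon\}\lesssim\epsilon^{-2/3}\log(2+1/\epsilon).$$
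Sparse matrices preserve this bound: split $c$ at height $\epsilon$, and use boundedness on $\ell^{1/2}$ for the large entries and on $\ell^1$ for the small ones.

By Lemma 4.3 and property 2, the bound holds for $\langle u,\varphi_n\rangle$. The $N$-th largest of these coefficients is therefore $O((\log N/N)^{3/2})$. Since the frame is Parseval, summing the squared tail proves the claim. Theorem 1.1 follows. ∎

## 6 Non-convex domains

*Proof of Theorem 1.2.* The boundary has a point of negative curvature. Place it at the origin, with the $x_1$-axis as tangent. For small $r$, the segment $[-4r,2r]\times\{0\}$ lies in $\Omega$ except for the origin. Put $t=2r$, and let $\chi_\pm$ be cutoffs of small support that equal $1$ near $(\pm r,0)$.

Fix a small $\theta>0$. Choose an interval $I$, of length $a$, such that the horizontal rays with $x_2\in I$ arriving from the left hit the boundary near the origin at angles $\sim\theta$. Let $u$ be a standard bump on $I$, fix $0\ne\hat v\in C_c^\infty(1,2)$, and set
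$$f=\chi_-(x)\,u(x_2)\,v(\lambda(x_1+r)).$$
We have $\chi_-f\equiv f$. In the estimates below, $\lambda$ is large depending on $\theta$, and the constants do not depend on $\theta$.

The function $f$ is a sum of $O(a\sqrt\lambda)$ curvelet molecules with coefficients $\lambda^{-3/4}$, and $\|f\|^2\sim a/\lambda$. Hence, for $p\le2$,
$$\sum_\mu|\langle f,\gamma_\mu\rangle|^p\lesssim a\lambda^{1/2-3p/4}.$$

Half of the wave travels to the left and misses $\operatorname{supp}\chi_+$. The other half is reflected once, transversally, and at time $t$ lies where $\chi_+=1$. By the mirror equation, the reflected front diverges with curvature $\sim1/\theta$. There is no caustic, and the ray tubes widen by a factor $\gtrsim1/\theta$.

Geometric optics therefore shows that $g=\chi_+\cos(tA)\chi_-f$ is negligible outside the frequencies $\sim\lambda$ and satisfies
$$\|g\|_2^2\sim a/\lambda,\qquad\|g\|_\infty\lesssim\theta^{1/2}.$$
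Since $\|\gamma_\mu\|_1\lesssim\lambda_\mu^{-3/4}$, its curvelet coefficients are $O(\theta^{1/2}\lambda^{-3/4})$. For $p<2$ we conclude that
$$\sum_\mu|\langle g,\gamma_\mu\rangle|^p\gtrsim\frac a\lambda\big(\theta^{1/2}\lambda^{-3/4}\big)^{p-2}=\theta^{p/2-1}\,a\lambda^{1/2-3p/4}.$$
Letting $\theta\to0$ proves that the matrix is unbounded on $\ell^p$. A Parseval frame with properties 2 and 3 would factor it into three sparse matrices, which is impossible. ∎

## References

1. J.-L. Akian, R. Alexandre, S. Bougacha, *A Gaussian beam approach for computing Wigner measures in convex domains*, arXiv:1102.2873.
2. M. Berra, M. V. de Hoop, J. L. Romero, *A multi-scale Gaussian beam parametrix for the wave equation: the Dirichlet boundary value problem*, arXiv:1705.00337.
3. M. D. Blair, H. F. Smith, C. D. Sogge, *Strichartz estimates for the wave equation on manifolds with boundary*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
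4. N. Burq, B. Dehman, J. Le Rousseau, *Measure and continuous vector field at a boundary I: propagation equations and wave observability*, arXiv:2407.02255.
5. E. J. Candès, L. Demanet, *The curvelet representation of wave propagators is optimally sparse*, Comm. Pure Appl. Math. 58 (2005).
6. E. J. Candès, D. L. Donoho, *New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities*, Comm. Pure Appl. Math. 57 (2004).
7. A. Cohen, W. Dahmen, R. DeVore, *Adaptive wavelet methods for elliptic operator equations: convergence rates*, Math. Comp. 70 (2001).
8. I. Daubechies, A. Grossmann, Y. Meyer, *Painless nonorthogonal expansions*, J. Math. Phys. 27 (1986).
9. L. Demanet, L. Ying, *Wave atoms and time upscaling of wave equations*, Numer. Math. 113 (2009).
10. D. L. Donoho, *Sparse components of images and optimal atomic decompositions*, Constr. Approx. 17 (2001).
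11. P. Gérard, É. Leichtnam, *Ergodic properties of eigenfunctions for the Dirichlet problem*, Duke Math. J. 71 (1993).
12. P. Grohs, G. Kutyniok, J. Ma, P. Petersen, M. Raslan, *Anisotropic multiscale systems on bounded domains*, arXiv preprint (2015).
13. O. Ivanovici, G. Lebeau, F. Planchon, *Dispersion for the wave equation inside strictly convex domains I: the Friedlander model case*, Ann. of Math. 180 (2014).
14. O. Ivanovici, R. Lascar, G. Lebeau, F. Planchon, *Dispersion for the wave equation inside strictly convex domains II: the general case*, Ann. PDE 9 (2023); arXiv:1605.08800.
15. G. Kutyniok, W.-Q Lim, *Compactly supported shearlets are optimally sparse*, J. Approx. Theory 163 (2011).
16. R. B. Melrose, M. E. Taylor, *Boundary problems for wave equations with grazing and gliding rays*, manuscript.
17. H. F. Smith, *A Hardy space for Fourier integral operators*, J. Geom. Anal. 8 (1998).
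18. M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.

## A Waves generated by nearly tangential sources

We first exclude tangential frequencies above the eigenfrequency.

**Lemma A.1.** *Let $Au=\tau u$ and $\|u\|=1$. The part of $\partial_\nu u$ with frequencies $|\sigma|\ge\tau+\tau^{1/4}$ is $O(\tau^{-\infty})$ in $L^2(\partial\Omega)$.*

*Proof.* In a collar of the boundary put $g=1-\kappa(s)d$, where $\kappa>0$ is the curvature. The form
$$\mathfrak q(v,w)=\iint g\,v_d\bar w_d+g^{-1}v_s\bar w_s-\tau^2g\,v\bar w$$
satisfies $\mathfrak q(u,w)=0$ for all $w\in H_0^1$ of the collar. If $v$ has tangential spectrum in $|\sigma|\ge\tau+1$, then
$$\mathfrak q(v,v)\gtrsim[v]^2:=\|v_d\|^2+\|\sqrt d\,v_s\|^2+\tau^2\|\sqrt d\,v\|^2+\tau\|v\|^2 .$$

Take cutoffs $X_j=\chi_j(d)\,m_j\big((|D_s|-\tau)/\tau^{1/4}\big)$, where $\chi_j=1$ near $0$, and $m_j$ is $0$ below $1/2$ and $1$ above $1$. Choose them so that $X_{j+1}=1$ near the support of $X_j$.

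We compare $\mathfrak q(X_ju,X_ju)$ with $\mathfrak q(u,X_j^2u)=0$. Every $s$-dependent coefficient of $\mathfrak q$ carries a factor $d$, and commuting $m_j$ with a smooth function gains $\tau^{-1/4}$. Terms containing $\chi_j'$ gain $\tau^{-1/2}$. Hence
$$[X_ju]^2\lesssim\tau^{-1/4}[X_{j+1}u]^2+O(\tau^{-\infty}).$$
Iteration gives $[X_0u]=O(\tau^{-\infty})$. Interpolate with the polynomial $H^3$ bound and take the trace. ∎

*Proof of Proposition 3.1.* Split $\hat b$ smoothly into a part with $\omega\le-1$ and a part with $\omega\ge-2$. This enlarges the region where $b$ is not negligible only by $o(1)$.

*Step 1: the part with $\omega\le-1$.* Here $Rb=0$, so we must show that $\mathcal N^*Jb\equiv0$. For $|\sigma|\le\tau+\tau^{1/4}$, the phase $\tau\psi(s,\rho)-\sigma s$ has $s$-derivative $\gtrsim|\eta|\ge\tau^{1/3}$, and its higher derivatives are $O(|\eta|)$. The corresponding Fourier coefficients of $p_0e^{i\tau\psi}$ are thus negligible. By Lemma A.1, every eigenfunction coefficient of $\mathcal N^*Jb$ is negligible, and only $O(\lambda^2)$ of them are nonzero.

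*Step 2: reflected waves.* Now let $\omega\ge-2$ on $\operatorname{supp}\hat b$. Write $\operatorname{Ai}(-\omega)=\mathfrak a\,(1-e^{iL})$ with $\mathfrak a=\frac i2Ze^{-iL/2}$, and put
$$w_N=\frac1{2\pi}\iint e^{it\tau}G\,\mathfrak a^{-1}e^{iNL}\,\hat b\,d\tau\,d\eta,\qquad N\in\mathbb Z .$$
The boundary value of $w_N$ is $J(e^{iNL}b-e^{i(N+1)L}b)$, where $e^{iNL}$ acts as a Fourier multiplier.

Set $\Lambda=(N+\frac12)L'(\omega)\tau^{-1/3}$, so that $|\Lambda|\gtrsim|N|\lambda^{-1/3}$. For $|N|\ge\lambda$, integration by parts in $\eta$ shows that $w_N$ and $Je^{iNL}b$ are $O(|N|^{-\infty})$.

*Step 3: localization.* Let $|N|\le\lambda$ and $x\in\overline\Omega$. By the decay of $\operatorname{Ai}$, $w_N$ is negligible unless $d(x)\lesssim\varepsilon^2$. Since $\zeta\le\rho$, we may restrict (2.2) to $|u|\lesssim\varepsilon$. Write $\hat b$ as an integral over $|T|,|Y|\lesssim\varepsilon$. The total phase is
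$$\phi=(t-T)\tau-Y\eta+\tau(\psi+u^3/3-u\zeta)+(N+\tfrac12)L,$$
and it satisfies
$$\partial_\tau\phi=t+s-\tfrac13\rho\Lambda+O(\varepsilon),\qquad\partial_\eta\phi=\partial_\rho\psi(s,0)+\Lambda+O(\varepsilon).$$
Its derivatives of order $j\ge2$ in $(\tau,\eta)$ are $O(\lambda^{-(j-1)/3}(1+|\Lambda|))$. Each derivative of the amplitude gains $\lambda^{-1/3}$.

Hence $w_N$ is negligible unless $|\nabla\phi|\le\varepsilon(1+|\Lambda|)$ somewhere. That inequality forces $|\Lambda|\lesssim1$, and then
$$t+s=O(\varepsilon),\qquad\partial_\rho\psi(s,0)+\Lambda=O(\varepsilon).$$
Recall that $\partial_\rho\psi(s,0)\sim-s$. It follows that $w_N$ is negligible for $t\ge C\varepsilon$ if $N\ge0$, and for $t\le-C\varepsilon$ if $N<0$. For $|t|\le2\varepsilon_1$ it is also negligible wherever the cutoff of the chart differs from $1$. On that time interval it therefore solves the wave equation in $\Omega$ up to a negligible error.

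*Step 4: summation.* The boundary values telescope, and $Jb$ is negligible for $|t|\ge C\varepsilon$. The energy estimates for the mixed problem give, for $|t|\le\varepsilon_1$,
$$w_{\rm adv}\equiv\sum_{N\ge0}w_N,\qquad w_{\rm ret}\equiv-\sum_{N<0}w_N .$$
Now $\sum_Ne^{iNL}=2\pi\sum_k\delta(L-2\pi k)$, and $\mathfrak aL'=i(-1)^k/(\pi Z)$ at $\omega_k$. Thus $\sum_Nw_N=-\frac i2V(t)Rb$, and (2.1) gives the first formula.

On $\partial\Omega$ we have $p_1=0$ and $\zeta=\rho$. For $\omega=\omega_k$, it follows that
$$\partial_\nu G=\tau^{2/3}\operatorname{Ai}'(-\omega_k)\,e^{i\tau\psi}\big(-p_0\,\partial_\nu\zeta+i\tau^{-1}\partial_\nu p_1\big).$$
Moreover, $(-1)^kZ(\omega_k)\operatorname{Ai}'(-\omega_k)=-1/\pi$. Apply the first formula to $\tau^{-1}\hat b$ and take the normal derivative. This gives the second formula, with $q$ a constant multiple of the last bracket. ∎

## B Localization of gliding molecules

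*Proof of Lemma 3.3(a).* Subtract from $NL$ its first order Taylor polynomial in $(\tau,\eta)$ at $(\tau_0,\tau_0\theta^2)$. This polynomial produces the stated shift of the centre. It suffices to show that the remainder and its derivatives in $(u,v)$ are bounded by polynomials in $v$.

The homogeneous part of $L$ is $\frac43\tau\rho^{3/2}$. Its remainder is $\frac43\tau$ times the Taylor remainder of $\rho^{3/2}$ at $\theta^2$. It contributes
$$O\big(|N|\lambda\theta^{-1}(\rho-\theta^2)^2\big)=O(v^2).$$

Apart from a constant, the rest of $L$ is a symbol of size $(\lambda\theta^3)^{-1}$ in $\tau\sim\lambda$ and $\eta\sim\lambda\theta^2$. The relative increments of $\tau$ and $\eta$ are $O((1+|v|)H/\lambda)$, where $H/\lambda=\max\{\theta,(\theta\sqrt\lambda)^{-1}\}$. This part contributes at most a constant times
$$\frac{(1+|v|)^2}{\lambda\theta^4}\Big(\frac H\lambda\Big)^2=(1+|v|)^2\max\Big\{\frac1{\lambda\theta^2},\frac1{\lambda^2\theta^6}\Big\}\lesssim(1+|v|)^2 .$$
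Derivatives in $(u,v)$ obey the same bounds. ∎

*Proof of Lemma 3.3(b).* In the coordinates $(t',y)=(t+s,-s)$, the phase of $J_q$ is $\tau(t'+\Psi(y,\rho))$, where $\Psi(y,0)=0$ and $\partial_y\partial_\rho\Psi>0$. Given $y_0$ and $\rho_0=\theta^2$, put
$$Y=\partial_\rho\Psi(y_0,\rho_0),\qquad\rho_1=\partial_y\Psi(y_0,\rho_0)\sim\theta^2 .$$
For $J_q$ we solve these equations from the data $(Y,\rho_0)$ of the molecule, and for $J_q^*$ from $(y_0,\rho_1)$. A packet outside the microsupport of the operator has negligible image.

Substitute $y=y_0+z/(\theta\sqrt\lambda)$ and $\rho=\rho_0+\theta v/\sqrt\lambda$. Then
$$\Psi(y,\rho)=\Psi(y_0,\rho_0)+\rho_1(y-y_0)+Y(\rho-\rho_0)+\lambda^{-1}X(z,v).$$
For $|\rho-\rho_0|\le\rho_0/2$ we have $\partial_y^j\Psi=O(\theta^2)$. Hence all derivatives of $X$ of order at least two are bounded. Also $\nabla X(0)=0$ and $\partial_z\partial_vX\ge c>0$, so
$$|\partial_vX|\ge c|z|-C|v|,\qquad|\partial_zX|\ge c|v|-C|z| .$$
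By integration by parts, the operator with kernel $q\,e^{i(\tau/\lambda)X(z,v)}$ and its adjoint preserve Schwartz bounds. So do their derivatives in $\tau/\lambda$, and hence in $u$, because $H\lesssim\lambda$.

After Fourier transformation in time, a molecule centred at $(T',y_0)$ with angle $\sqrt{\rho_1}$ is, up to a negligible term, precisely a function
$$(HQ)^{-1/2}\,\theta\sqrt\lambda\ e^{-i\tau T'+i\tau\rho_1(y-y_0)}\,a(u,z)$$
with Schwartz profile $a$. This proves the assertion for $J_q$, with $T'=T+O(\theta^2)$.

For $J_q^*$ it remains to discard the region $|\rho-\rho_0|\ge\rho_0/4$. We may restrict to $|y-y_0|\le\lambda^{-1/12}$. There the $y$-derivative of the phase, $\tau(\partial_y\Psi-\rho_1)$, has size $\gtrsim\lambda|\rho-\rho_0|$, and the higher derivatives are $O(\lambda|\rho-\rho_0|)$. Each integration by parts therefore gains $(\theta\sqrt\lambda)^{-1}\lesssim\lambda^{-1/6}$. ∎

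*Proof of Lemma 3.4.* For each $m$, only $O(1)$ cells $(m,j)$ meet $\operatorname{supp}\hat b$. On each of them, $h_C\hat b$ is $(1+|m-\theta\sqrt\lambda|)^{-M}$ times a molecule with compactly supported profile. It thus suffices to treat one cell.

Apply Lemma 3.3(a) with the real number $N=Y/\ell$. It gives
$$h_C\hat b=(HQ)^{-1/2}e^{-iNL}e^{-iT'\tau}a(u,v),$$
with $a$ bounded in $C_c^\infty$. On the comb, $e^{-iNL}=e^{-2\pi iNk}$. With $\alpha'=\alpha-2\pi N$ and $t'=t-T'$, we get
$$|\langle Rb,e_n\rangle|\lesssim\frac1{HQ}\Big|\sum_k\int a\,e^{i(k\alpha'+\tau t')}\,d\tau\Big| .$$

Suppose first that $Q=1$. Then only $O(1)$ values of $k$ and of $\alpha$ occur. Along each curve of the comb, $a$ is smooth at length $H=\sqrt\lambda/\theta$ in $\tau$. The coefficient is therefore $O((1+H|t'|)^{-M})$, which is $p$-summable over $t\in\frac\pi H\mathbb Z$.

Now suppose that $Q=\theta^2\sqrt\lambda>1$. Regard $k=L/2\pi$ as a continuous variable, and put $I=2\theta^3/(3\pi)$ and $v'=(k-\frac14-I\tau)/Q$. The asymptotics of $L$ give
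$$\rho^{3/2}=\theta^3+\tau^{-1}\big(\tfrac{3\pi}2Qv'+L_2(k)\big),$$
where $L_2$ is a symbol of order $-1$. Since $Q+IH\lesssim k$, the function $a$ is bounded in $C_c^\infty$ in the variables $(u,v')$. Poisson summation in $k$ yields
$$|\langle Rb,e_n\rangle|\lesssim\sum_{j\in\mathbb Z}\big(1+Q|\alpha'+2\pi j|\big)^{-M}\big(1+H|t'+I(\alpha'+2\pi j)|\big)^{-M}.$$
Sum the $p$-th powers first over $t\in\frac\pi H\mathbb Z$ and then over $\alpha+2\pi j\in\frac{2\pi}{Q'}\mathbb Z$. The result is $O(1)$. ∎
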